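\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Halt}{\mathcal{H}}

\begin{document}

\title[Robust non-computability in dimension three]{Robustly non-computable basins of attraction for polynomial systems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how simple a system $x'=f(x)$ can be if it has a robustly non-computable basin of attraction. Gra\c{c}a and Zhong gave a $C^\infty$ example in $\R^7$. We construct a polynomial vector field on $\R^3$, with integer coefficients and a hyperbolic sink, such that the distance to the basin is non-computable and remains so under every perturbation of $C^1$-norm at most one. The dimension is optimal, since we prove that basins of planar polynomial systems are computable. We also give examples in which the distances to the basin and to its complement are both non-computable: a polynomial one on a compact region of $\R^3$, a robust polynomial one in $\R^4$, and a robust analytic one in the plane.
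\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with dynamical systems
\begin{equation}\label{eq:main}
\frac{dx}{dt}=f(x),\qquad x\in\R^d,
\end{equation}
that have a sink whose basin of attraction is \emph{robustly non-computable}, that is, non-computable for $f$ and for every vector field uniformly $C^1$-close to $f$. We want to know how small $d$ can be, and whether $f$ can be a polynomial.

The basin $W$ of a sink consists of the initial conditions whose trajectories converge to it. There are two natural ways to ask for a picture of $W$ with arbitrary precision. We call $W$ \emph{outer computable} if the distance to $W$ is a computable function, and \emph{inner computable} if the distance to $\R^d\setminus W$ is. Both notions are in use. Definition 2.3 of \cite{GZ24} requires a list of the balls that miss $W$, which corresponds to the first. The paper \cite{GZ15} and the proofs in \cite{GZ24} work with the second. We keep track of both.

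Zhong \cite{Zho09} showed that a computable $C^\infty$ system can have a non-computable basin, and Gra\c{c}a and Zhong \cite{GZ15} found an analytic example in dimension eight. In \cite[Theorem A]{GZ24}, which is our starting point, they proved that the non-computability can be robust. Their system is $C^\infty$ and lives in $\R^7$, and they remark that it can be made analytic. Polynomial systems can simulate Turing machines \cite{GCB08}, and dimension $17$ suffices for this \cite{CMP22}. Hirota \cite{Hir26} recently obtained a basin of non-computable volume for a polynomial system of dimension $62$, the replicator dynamics of a $32\times32$ game. In dimensions two and three, the simulations known to us use smooth or transcendental vector fields \cite{Moo91,CMPP21,CMP23,GZ23}. The stability of equilibria of polynomial systems has also been proved undecidable \cite{Kor26,SLL26}. That is a statement about a family of systems, whereas we consider one system with a hyperbolic sink.

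Our main result gives robust non-computability for a polynomial system with three variables. Precise statements of all the theorems are given in the sections where they are proved.

\begin{thmA}
There is a polynomial vector field on $\R^3$ with integer coefficients that has a sink whose basin is robustly not outer computable.
\end{thmA}

A second construction defeats both notions at once.

\begin{thmB}
There is a polynomial vector field on $\R^3$ with integer coefficients that simulates a universal machine inside a compact forward invariant set, and has a sink whose basin is neither inner nor outer computable. In $\R^4$ there is a polynomial vector field with integer coefficients for which both kinds of non-computability are robust.
\end{thmB}

If $f$ need not be a polynomial, then the dimension seven of \cite{GZ24} can be lowered to two.

\begin{thmC}
There is a computable entire vector field on $\R^2$ that has a sink whose basin is robustly neither inner nor outer computable.
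\end{thmC}

The last theorem shows that dimension three cannot be improved in Theorems A and B.

\begin{thmD}
Every basin of a sink of a planar polynomial system with computable coefficients is both inner and outer computable.
\end{thmD}

Unlike \cite[Theorem C]{GZ24}, Theorem D assumes neither structural stability nor a compact domain. On the other hand, its algorithm is allowed to depend on the system.

Together with an elementary observation about $d=1$ (Remark \ref{rem:line}), the four theorems give the following least dimensions in which a non-computable basin occurs.
\begin{center}
\begin{tabular}{l|c|c}
 & not outer computable & not inner computable\\ \hline
$C^\infty$ or analytic, robustly & $2$ & $2$\\
polynomial & $3$ & $3$\\
polynomial, robustly & $3$ & $3$ or $4$
\end{tabular}
\end{center}
We have not been able to settle the last entry. We also make no attempt to keep the degrees of the polynomials small.

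\section{Preliminaries}

\subsection{Computable analysis}

We use the standard notions of computable real number and computable real function \cite{BHW08}. An open set is \emph{r.e.} if it is the union of a computably enumerable family of open rational balls. A closed set is \emph{co-r.e.} if its complement is r.e., and it is \emph{r.e.} if the open rational balls that meet it can be listed. A non-empty closed set has a computable distance function exactly when it is both r.e.\ and co-r.e.

\begin{defi}
A non-empty open set $W\subseteq\R^d$ is \emph{outer computable} if $x\mapsto d(x,W)$ is computable. It is \emph{inner computable} if $W=\R^d$ or $x\mapsto d(x,\R^d\setminus W)$ is computable.
\end{defi}

If $W$ is outer computable, then its \emph{exterior} $\R^d\setminus\overline W$ is r.e. If $W$ is inner computable, then the closed set $\R^d\setminus W$ is r.e. Both converses hold when $W$ is r.e., as the basin of a sink of a computable system always is \cite{Zho09}.

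We will use the following standard facts. The inclusion of a closed rational box or ball in an r.e.\ open set is semidecidable. The connected component of a given computable point in an r.e.\ open set is r.e., uniformly in the data. An isolated point of a co-r.e.\ closed set is computable. The flow of a $C^1$-computable vector field is computable on its domain \cite{GZB09}.

Throughout the paper, $\Halt\subseteq\mathbb N$ is the halting set and
\[
\omega=\sum_{k\in\Halt}4^{-k-1}\in(0,1/3)
\]
is the associated Specker number \cite{Spe49}. The rationals below $\omega$ can be listed, but $\omega$ is not computable. Hence $\omega$ is not the infimum of a computable sequence.

\subsection{Dynamical systems}

A \emph{sink} of \eqref{eq:main} is a zero $s$ of $f$ such that all eigenvalues of $Df(s)$ have negative real part. Its basin is the set of points whose trajectories exist for all $t\ge0$ and tend to $s$. It is open and connected.

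\begin{defi}
A \emph{perturbation} of $f$ is a $C^1$ vector field $g$ on $\R^d$, not necessarily computable, such that
\[
\|g-f\|_1=\sup_{\R^d}|g-f|+\sup_{\R^d}|Dg-Df|\le1 .
\]
\end{defi}

\begin{lem}\label{lem:persist}
Let $s$ be a sink of a $C^1$ vector field $X$, and let $K$ be a compact subset of its basin. Fix a compact neighborhood of $s$ and of the forward orbits of $K$. Every vector field sufficiently $C^1$-close to $X$ on this neighborhood has a unique zero in a fixed small ball around $s$. This zero is a sink, and its basin contains $K$.
\end{lem}

\begin{proof}
For a suitable inner product and some $c>0$ we have $\langle DX(x)v,v\rangle\le-c|v|^2$ on a small ball around $s$. A nearby field satisfies the same inequality with $c/2$ and points inwards on the boundary, so its flow is a contraction of the ball. The flow of $X$ takes $K$ into the interior of the ball in a fixed time, and so does the nearby flow.
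\end{proof}

Being the only zero in a fixed ball, the new sink is computable from the new field.

\begin{rem}\label{rem:speed}
All our robust examples have the form $f=A\mu X$, where $A$ is a large integer and $\mu>0$ in the region of interest. A perturbation $g$ of $f$ has there the same oriented orbits as
\[
\frac{g}{A\mu}=X+\E,\qquad\text{where }|\E|\le\frac1{A\mu}.
\]
On compact subsets of the region the $C^1$-norm of $\E$ is $O(1/A)$. So for large $A$, Lemma \ref{lem:persist} applies to all perturbations at once. We write $s_g$ for the resulting sink and $W_g$ for its basin.
\end{rem}

\section{Proof of Theorem A -- robust non-computability for a polynomial system in $\R^3$}

\begin{thmA}
There is a polynomial vector field $f$ on $\R^3$ with integer coefficients and a sink $s=(2,-2,2)$ such that every perturbation $g$ of $f$ has a sink $s_g$ near $s$, computable from $g$, and the exterior of $W_g$ is not r.e. In particular, $W_g$ is not outer computable.
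\end{thmA}

The proof does not simulate a machine step by step. Trajectories starting in a small box climb along the $z$-axis and then cross the cylinder $x^2+y^2=1$, and all large crossing heights occur. Afterwards the sign of $y$ decides whether they can reach the sink. On the cylinder we place a thin ``wall'' that shifts $y$ by an amount proportional to a function $F(z)$ of the height. Whether the box meets the basin is then governed by $\limsup F$, which will be non-computable.

\subsection{A trigonometric sum with a non-computable upper limit}

Put $\Omega=1-\cos2\pi\omega$. Then $0<\pi\Omega<5$, and $\pi\Omega$ is not the infimum of a computable sequence.

\begin{lem}\label{lem:F}
There are Laurent polynomials $w_j,\phi_j\in\Q[z,z^{-1}]$, $1\le j\le J$, such that
\[
F(z)=\sum_{j=1}^Jw_j(z)\cos 2\pi\phi_j(z)\qquad\text{satisfies}\qquad\limsup_{z\to+\infty}F(z)=\Omega .
\]
\end{lem}

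The reduction of Diophantine equations to functions of one real variable goes back to Richardson \cite{Ric68}. His functions contain nested sines, which our wall does not produce. We use instead the positional coding of polynomial values familiar from universal Diophantine equations \cite{Jon82}.

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, every r.e.\ set of integer tuples is the projection of the set of integer zeros of an integer polynomial. So there is $p\in\Z[x_2,\dots,x_r]$ such that integers $x_2,x_3$ satisfy $0\le x_2<\omega x_3$ exactly when they extend to an integer zero of $p$. Let
\[
Q(b,x_1,\dots,x_r)=(x_1x_3-bx_2)^2+p^2,\qquad d=\deg Q .
\]
Every integer zero of $Q$ with $b>0$ has $x_1/b\in[0,\omega)$. Conversely, let $q\in[0,\omega)$ be rational. For every large multiple $b$ of its denominator there is an integer zero with $x_1/b=q$ and all $|x_i|\le b$.

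Fix the constants
\[
\ell=2d+2,\qquad \kappa_i=(d+1)^i\quad(1\le i\le r),\qquad h=\ell\kappa_r+2,\qquad D=2(d+1)h .
\]
Writing $B=b^\ell$, we will encode $(b,x)$ by $c=\sum_ix_iB^{\kappa_i}$ and $z=(b^D+c)^{1/D}$. Below, $\equiv$ denotes congruence modulo $1$, and $\langle t\rangle$ is the distance from $t$ to $\Z$.

\emph{Reading $b$ and $c$ from $z$.} For $0\le i\le d$ and $1\le j<D$ let
\[
\psi_{i,j}(z)=\binom{i-j/D}{i}^{-1}z^{iD-j}.
\]
Let $N$ be a common denominator of all the ratios $\binom{i-j/D}{k}\big/\binom{i-j/D}{i}$ with $k<i$. Suppose that $b\to\infty$ through multiples of $N$, that $c=O(b^h)$ is an integer, and that $z>0$ satisfies $z^D=b^D+c+O(b^{-dD})$. Then
\begin{equation}\label{eq:psi}
\psi_{i,j}(z)\equiv c^ib^{-j}+O(b^{-D/2}).
\end{equation}
Indeed, up to an error $O(b^{-D})$, the power $z^{iD-j}$ equals
\[
(b^D+c)^{i-j/D}=\sum_{k\ge0}\binom{i-j/D}{k}c^kb^{(i-k)D-j}.
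\]
The terms with $k<i$ contribute integers to $\psi_{i,j}$, because $N$ divides $b$. The terms with $k>i$ add up to $O(b^{(d+1)h-D})=O(b^{-D/2})$.

\emph{Reading $Q$.} Let $\binom{|\alpha|}{\alpha}$ be the multinomial coefficient of a multi-index $\alpha$. Write $d!\,Q=\sum q_{\nu,\alpha}\binom{|\alpha|}{\alpha}b^\nu x^\alpha$ with integers $q_{\nu,\alpha}$, and set
\[
\Psi=\sum_{\nu,\alpha} q_{\nu,\alpha}\,\psi_{|\alpha|,\,\ell(\kappa\cdot\alpha+1)-\nu},\qquad \chi_0=\psi_{1,\,\ell\kappa_1+1}.
\]
Assume in addition that $c=\sum x_iB^{\kappa_i}$ with integers $x_i=O(b^2)$. In the expansion
\[
c^{|\alpha|}=\sum_{|\beta|=|\alpha|}\binom{|\beta|}{\beta}x^\beta B^{\kappa\cdot\beta}
\]
the exponents $\kappa\cdot\beta$ are distinct, by uniqueness of expansions in base $d+1$. After division by $B^{\kappa\cdot\alpha+1}$, the terms with $\kappa\cdot\beta>\kappa\cdot\alpha$ are integers. Hence
\[
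b^\nu c^{|\alpha|}B^{-\kappa\cdot\alpha-1}\equiv\binom{|\alpha|}{\alpha}\frac{b^\nu x^\alpha}{B}+O(b^{2d}B^{-2}).
\]
Together with \eqref{eq:psi}, this gives
\begin{equation}\label{eq:Psi}
\Psi(z)\equiv \frac{d!\,Q(b,x)}{B}+O(b^{-\ell-2}),\qquad \chi_0(z)\equiv \frac{x_1}{b}+o(1).
\end{equation}
Note that $Q(b,x)/B=O(b^{-2})$.

\emph{The tests.} A test is a pair $(\chi,e)$, and its \emph{value} at $z$ is $z^e\langle\chi(z)\rangle$. We use the following tests:
\begin{enumerate}
\item[(T1)] $(z/N,\;D-h-1)$ and $(z^D,\;dD)$;
\item[(T2)] for $0\le k\le\kappa_r$, the test $(\psi_{1,\ell(k+1)},\;e_k)$, where $e_k=\ell-2$ if $k\in\{\kappa_1,\dots,\kappa_r\}$ and $e_k=\ell+1$ otherwise;
\item[(T3)] $(\Psi,\;\ell+1)$.
\end{enumerate}
Define
\[
F(z)=1-\cos2\pi\chi_0(z)-\sum_{(\chi,e)}z^{2e}\bigl(1-\cos2\pi\chi(z)\bigr).
\]
This function has the required form. Each term of the last sum is comparable to the square of the value of its test.

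\emph{The lower bound.} Fix a rational $q\in[0,\omega)$. Take zeros $(b,x)$ of $Q$ with $b\to\infty$, $N\mid b$, $x_1/b=q$ and $|x_i|\le b$, and let $z$ be their codes. Then $z^D$ is an integer. Also $c=O(b^{h-1})$, so $z-b=O(b^{h-D})$. The number $\langle c/B^{k+1}\rangle$ is $O(b^{1-\ell})$ if $k$ is one of the $\kappa_i$, and $O(b^{1-2\ell})$ otherwise. By \eqref{eq:psi} and \eqref{eq:Psi}, the values of all the tests tend to $0$, and $F(z)\to1-\cos2\pi q$. Thus $\limsup F\ge\Omega$.

\emph{The upper bound.} Let $z\to\infty$ along a sequence on which $F(z)\ge0$. Then the values of all the tests are bounded. By (T1) there are integers $b\in N\Z$ and $c=O(b^h)$ with $z^D=b^D+c+O(b^{-dD})$, so \eqref{eq:psi} applies.

Let $r_k$ be a residue of $c$ modulo $B^{k+1}$ of least absolute value, and let $r_{-1}=0$. By (T2), $r_k=O(b^2B^k)$ if $k$ is one of the $\kappa_i$, and $r_k=O(B^k/b)$ otherwise. So the integer $(r_k-r_{k-1})/B^k$ is $O(b^2)$ in the first case and is eventually $0$ in the second. Moreover $c=r_{\kappa_r}$ eventually, because $c=o(B^{\kappa_r+1})$.

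Hence $c=\sum x_iB^{\kappa_i}$ with integers $x_i=O(b^2)$, and \eqref{eq:Psi} applies. Now (T3) gives $Q(b,x)=O(1/b)$, so eventually $Q(b,x)=0$. Therefore $x_1/b\in[0,\omega)$ and $F(z)\le\Omega+o(1)$.
\end{proof}

\subsection{The vector field}

Let $m\ge1$ be an upper bound for the exponents occurring in the $w_j$ and $\phi_j$. Put
\[
L=2m+1,\qquad M=2(m+L+1),\qquad R=x^2+y^2 .
\]
We start from the polynomial field
\[
X_0=\Bigl(x\bigl(1-\tfrac{x^2}4\bigr),\ \ L(2R-1)\,y\bigl(1-\tfrac{y^2}4\bigr),\ \ (1+y)(z-2)\Bigr).
\]
It has a sink at $s=(2,-2,2)$, with eigenvalues $-2$, $-30L$ and $-1$.

Let $\varepsilon>0$ be a small rational. For $z>0$ put $\tau=z^M(R-1)$ and $\lambda=\varepsilon z^{-M}$, and define
\begin{align*}
\Theta(\tau,z)&=2\sum_{j=1}^J\phi_j(z)\Bigl(\arctan\frac{\tau+3j+1}{\lambda}-\arctan\frac{\tau+3j-1}{\lambda}\Bigr),\\
G(\tau,z)&=z^{-L}\sum_{j=1}^Jw_j(z)\,\frac{\lambda}{(\tau+3j)^2+\lambda^2},\\
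X&=X_0+(X_0\tau)\,\bigl(\partial_\tau\Theta-xG\bigr)\,(-y,x,0).
\end{align*}
Here $X_0\tau$ is the derivative of $\tau$ along $X_0$. As $\tau$ increases past $-3j$, the new term turns the trajectory about the $z$-axis through the angle $2\pi\phi_j(z)$. It then gives the angle a tiny push proportional to $x$, and turns the trajectory back.

Although $\Theta$ is transcendental, $\partial_\tau\Theta$ is rational. Hence $\mu X$ is a polynomial field with rational coefficients, where
\[
\mu=z^{a}\prod_{j=1}^J\prod_{i=-1}^{1}\bigl(z^{2M}(\tau+3j+i)^2+\varepsilon^2\bigr)
\]
and $a\ge2M$ is a large integer. We set $f=A\mu X$, where $A$ is a large integer that clears all denominators. We have $\mu\ge\varepsilon^{6J}z^{2M}$ for $z\ge1$. By Remark \ref{rem:speed}, a perturbation of $f$ therefore has in $\{z\ge1\}$ the same orbits as
\begin{equation}\label{eq:pert}
X+\E,\qquad |\E|\le\varepsilon z^{-2M}.
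\end{equation}
In the rest of this section, trajectories are those of \eqref{eq:pert}, and all constants are independent of $\E$.

The \emph{wall} is the set where $|R-1|\le z^{-M/2}$, that is, where $|\tau|\le z^{M/2}$. Consider a point outside the wall with $|x|,|y|\le3$ and $z\ge1$, and suppose that either $R>1$ or $z$ is large. Then $|\tau+3j+i|\ge|\tau|/2\ge z^{M/2}/2$ for $|i|\le1$. It follows that $|\partial_\tau\Theta|+|G|\le C\varepsilon z^{m-2M}$. Since $|X_0\tau|\le Cz^M$, we obtain
\begin{equation}\label{eq:outside}
|X+\E-X_0|\le C'\varepsilon z^{m-M}\le C'\varepsilon z^{-L-3},
\end{equation}
with $C'$ independent of $\varepsilon$.

We can now fix $\varepsilon$ and $A$. Let
\[
T^-=[\tfrac32,3]\times[-3,-\tfrac32]\times[1,\infty),\qquad K=T^-\cap\{z\le3\}.
\]
The field $X_0$ points strictly into $T^-$, uniformly along its boundary, and its third component is at most $-1/2$ on $T^-\setminus K$. By \eqref{eq:outside}, for small $\varepsilon$ every trajectory that meets $T^-$ enters $K$.

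The set $K$ lies in the basin of $s$ for $X_0$, and $X\to X_0$ in $C^1$ near $K$ as $\varepsilon\to0$. Also $X(s)=0$, because $X_0\tau$ vanishes at $s$. By Lemma \ref{lem:persist} we can choose first $\varepsilon$ and then $A$ so that $s$ is a sink of $f$ and
\begin{equation}\label{eq:Tminus}
T^-\subseteq W_g\quad\text{for every perturbation $g$ of $f$.}
\end{equation}
From now on constants may depend on $\varepsilon$.

\subsection{Crossing the wall}

On the cylinder $R=1$ we have $X_0R\ge3/2$, and the field $(-y,x,0)$ does not change $R$ or $z$. So in the wall, for large $z$, we have $R'\ge1$, $z'=O(z)$ and $\tau'>0$. In particular, both boundaries of the wall are crossed transversally and outwards.

\begin{lem}\label{lem:wall}
Suppose that a trajectory enters the wall at $(x_1,y_1,z_1)$, where $z_1$ is large and $|y_1|\le7z_1^{-L}$. Then it leaves the wall at a point $(x_2,y_2,z_2)$ with $x_1x_2>0$, $y_2=O(1/z_1)$, $z_2=z_1+o(1)$ and
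\[
z_2^Ly_2=z_1^Ly_1-\pi F(z_1)+O(1/z_1).
\]
\end{lem}

\begin{proof}
Note that $m-M/2=2(m-L)=-L-1$. The crossing takes time $O(z_1^{-M/2})$. During it we therefore have $z=z_1(1+O(z_1^{-M/2}))$ and $\phi_j(z)=\phi_j(z_1)+O(z_1^{-L-1})$.

Let $\theta$ be a continuous polar angle of $(x,y)$, with values $\theta_1$ at entry and $\theta_2$ at exit. Put $\eta=\theta-\Theta(\tau,z)$. We have
\[
\tau'=X_0\tau+O(z^{-M}),\qquad |\partial_\tau\Theta|+|G|=O(z^{m+M}),\qquad \partial_z\Theta=O(z^{m-1}).
\]
The last bound holds because $\partial_z\arctan(u/\lambda)=O(1/z)$ uniformly in $u$. Since $\theta'=(X_0\tau)(\partial_\tau\Theta-xG)+O(1)$, the large rotations cancel in $\eta'$, and
\[
\eta'=-xG\tau'+O(z^m).
\]
At entry and at exit, $\Theta=O(z^m\lambda)=O(z_1^{-L-1})$. Integrating from the entry point gives
\begin{equation}\label{eq:eta}
\eta=\theta_1-\int xG\,d\tau+O(z_1^{-L-1}).
\end{equation}

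Freezing $\lambda$ at its entry value changes each kernel $\lambda/((\tau+3j)^2+\lambda^2)$ by a factor $1+O(z_1^{-M/2})$. So the integral of the $j$th kernel is $\pi+O(z_1^{-M/2})$ over $|\tau+3j|\le1/2$, and $O(z_1^{-M})$ over the rest of the crossing. Hence $\int|G|\,d\tau=O(z_1^{m-L})$, and \eqref{eq:eta} shows that $\eta=\theta_1+O(z_1^{m-L})$ throughout.

For $|\tau+3j|\le1/2$ we have $\Theta=2\pi\phi_j(z)+O(z^m\lambda)$, and thus
\[
x=\sqrt R\,\cos(\eta+\Theta)=\cos\bigl(\theta_1+2\pi\phi_j(z_1)\bigr)+O(z_1^{m-L}).
\]
Substituting this into \eqref{eq:eta} yields
\[
\theta_2=\theta_1-\pi z_1^{-L}\sum_jw_j(z_1)\cos\bigl(\theta_1+2\pi\phi_j(z_1)\bigr)+O(z_1^{-L-1}).
\]
We may take $\theta_1=k\pi+O(z_1^{-L})$ with $k\in\{0,1\}$. Then
\[
\theta_2=\theta_1-(-1)^k\pi z_1^{-L}F(z_1)+O(z_1^{-L-1}).
\]
Both angles are $k\pi+O(z_1^{m-L})$, so $x_1x_2>0$ and $y_i=(-1)^k(\theta_i-k\pi)+O(z_1^{-L-1})$ for $i=1,2$. The lemma follows.
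\end{proof}

\subsection{Non-computability of the perturbed basins}

For a rational $q\in[0,5]$ and an integer $n\ge 2$, let $B(q,n)$ be the closed cube with center $\bigl(0,(3/4)^{4L}qn^{-L},n\bigr)$ and half-side $n^{-L-1}$.

\begin{lem}\label{lem:boxes}
There are integers $C$ and $n_0$ such that the following holds for every perturbation $g$ of $f$.
\begin{enumerate}
\item[(i)] If $n\ge n_0$ and $q+C/n<\pi\Omega$, then $B(q,n)$ meets $W_g$.
\item[(ii)] If $q>\pi\Omega$, then $B(q,n)$ lies in the exterior of $W_g$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be large, and follow a trajectory that starts in the cube with the same center as $B(q,n)$ and twice its size. Put
\[
I=yz^L\Bigl(\frac{4-x^2}{3}\Bigr)^{4L}.
\]
Initially $I=q+O(1/n)$. As long as $|I|\le6$ and the wall has not been reached, we have $y=O(z^{-L})$, and \eqref{eq:outside} gives
\begin{gather*}
y'=L(2x^2-1)y+O(z^{-L-3}),\qquad z'/z=1+O(1/z),\\
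\bigl(\log(4-x^2)\bigr)'=-x^2/2+O(z^{-L-3}).
\end{gather*}
The main terms cancel in $I'$, so $I'=O(1/z)$. Since $z$ grows exponentially, $I=q+O(1/n)$ until the wall is reached. If the wall is never reached, then $z\to\infty$ and the trajectory is not in $W_g$. Otherwise it enters the wall at some height $z_1\ge n-1$, with $z_1^Ly_1=q+O(1/n)$. By Lemma \ref{lem:wall} there is a constant $C$ such that
\begin{equation}\label{eq:exit}
\bigl|z_2^Ly_2-\bigl(q-\pi F(z_1)\bigr)\bigr|\le C/n .
\end{equation}

We prove (ii) first. Since $\limsup F=\Omega$, \eqref{eq:exit} gives $y_2\ge z_2^{-L-1}$ once $n$ is large. So the trajectory enters
\[
T^+=\{R\ge1+z^{-M/2},\ \ |x|\le3,\ \ z^{-L-1}\le y\le3,\ \ z\ge z_0\},
\]
where $z_0$ is a large constant. This set is forward invariant. Indeed, the wall is crossed outwards. Moreover, \eqref{eq:outside} shows that $z'>0$ on $T^+$, that $y'>0$ on the face $y=z^{-L-1}$, and that the field points inwards on the faces $|x|=3$ and $y=3$. As $s_g\notin T^+$, the doubled cube misses $W_g$. This proves (ii).

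For (i), consider the segment parallel to the $x$-axis that crosses $B(q,n)$ through its center. By \eqref{eq:outside}, the trajectory of its right endpoint reaches the wall with $x>0$, and that of its left endpoint reaches the wall with $x<0$. These two behaviors define disjoint relatively open subsets of the segment. Take the component of the first subset that contains the right endpoint. Its other end belongs to neither subset, so the trajectory of that point climbs forever without reaching the wall. The entry height $z_1$ is continuous on the component, and it tends to infinity at that end by continuous dependence on initial conditions. Thus every large number is the entry height of a trajectory from $B(q,n)$ with $x_1>0$.

Because $q+C/n<\pi\Omega$, there are $\delta>0$ and arbitrarily large $z_1$ with $\pi F(z_1)\ge q+C/n+\delta$. For a large such $z_1$, Lemma \ref{lem:wall} and \eqref{eq:exit} give
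\[
x_2=1+o(1),\qquad y_2=O(1/z_2),\qquad y_2\le-z_2^{-L-1}.
\]
While $y\ge-1/2$, the height keeps increasing, and by \eqref{eq:outside} the ratio $y'/y$ lies between two positive constants. So $y$ decreases to $-1/2$, and this takes long enough for $x$ to enter $[3/2,3]$, where it stays. Then $y$ reaches $-3/2$ in bounded time, during which $z$ remains large. The trajectory has now entered $T^-$, and (i) follows from \eqref{eq:Tminus}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the exterior of $W_g$ is r.e. Then we can list the pairs $(q,n)$ with $n\ge n_0$ for which $B(q,n)$ lies in the exterior. By Lemma \ref{lem:boxes}(i), every listed pair satisfies $q+C/n\ge\pi\Omega$. By (ii), the infimum of these numbers is $\pi\Omega$. But $\pi\Omega$ is not the infimum of a computable sequence.
\end{proof}

\section{Proof of Theorem B -- simulating a machine with three polynomial equations}

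\begin{thmB}
For $d=3$ and $d=4$ there are a polynomial vector field $f_d$ on $\R^d$ with integer coefficients, a rational sink of $f_d$ with basin $W$, and a computable sequence of open rational balls $B_k\subseteq\R^d$ such that
\begin{equation}\label{eq:balls}
k\in\Halt\ \Longrightarrow\ B_k\subseteq W,\qquad\qquad k\notin\Halt\ \Longrightarrow\ B_k\cap W=\emptyset .
\end{equation}
For $d=3$ the balls lie in a compact forward invariant set. For $d=4$, \eqref{eq:balls} also holds with $W_g$ in place of $W$, for every perturbation $g$ of $f_4$.
\end{thmB}

Under \eqref{eq:balls}, either distance function, evaluated at the center of $B_k$, decides whether $k\in\Halt$. So the basin is neither inner nor outer computable.

As in \cite{KM99}, we iterate a map of Collatz type and recognize residues by means of an angle. As in \cite{GCB08}, we correct errors at each step. The integer is stored in the logarithm of a ratio, a device also used in \cite{Hir26}. It is converted into an angle by the passage near a saddle-focus, as in the work of Shilnikov \cite{Shi65}.

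\subsection{The machine and the vector field}

We recall the arithmetic coding of Minsky and Conway \cite{Min67,Con72}. Take a register machine that halts on input $k$ exactly when $k\in\Halt$. Assign distinct primes to its states and registers, and let $m$ be their product. Code a configuration by the product of the prime of its state, the register primes raised to the register contents, and one fixed prime $n_*>m$. The residue $j\in\{1,\dots,m\}$ of the code $n$ modulo $m$ determines the state and which registers are zero. So either $j$ is a \emph{halting residue}, or the next code is $A_jn$ for a positive rational $A_j$ that does not depend on $n_*$. Unused residues are declared halting, and we put $A_j=1$ for halting residues. All codes are at least $n_*$, which can be taken as large as we wish.

Choose a rational $\delta>0$ such that $\eta=(1+\max_j A_j)\delta$ satisfies $\eta+3\delta<\pi/m$. Identify $\R^2$ with $\mathbb C$. Take disjoint closed unit discs $D_0,\dots,D_m,D_*$ with rational centers $a_0,\dots,a_m,a_*$. We choose smooth planar vector fields $F^\pm$ and smooth real functions $h^\pm$ with the following values on the discs:
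\[
\begin{array}{l|cccc}
 & F^+(\xi) & F^-(\xi) & h^+ & h^-\\ \hline
D_0 & (1+i)(\xi-a_0) & -(\xi-a_0) & 1 & 1\\
D_j\ \ (1\le j\le m) & -(\xi-a_j) & (\xi-a_j)/A_j & -1 & -1\\
D_* & -(\xi-a_*) & -(\xi-a_*) & -1 & 1
\end{array}
\]
Outside the discs we require the following, for $1\le j\le m$.
\begin{enumerate}
\item[(a)] For $|\alpha|\le\eta+3\delta$, the $F^+$-orbit of $a_0+e^{i(2\pi j/m+\alpha)}$ next meets a disc at a point $a_j+e^{i\theta}$ with $|\theta|\le1$. The time integral of $h^+$ along this arc is $-\alpha$.
\item[(b)] For $|\theta|\le2$, the $F^-$-orbit of $a_j+e^{i\theta}$ next meets a disc on $\partial D_*$ if $j$ is halting, and otherwise at a point $a_0+e^{i\tilde\theta}$ with $|\tilde\theta|\le\delta/2$. The time integral of $h^-$ along this arc is $0$.
\item[(c)] Both fields point strictly inwards on the boundary of a large closed disc $\Delta$ that contains all these discs and arcs.
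\end{enumerate}
Such a choice is possible. The connections in (a) form a star, and those in (b) form two disjoint stars. So each of the two families can be drawn with disjoint strips that avoid the other discs. Strips of different families may cross. We make each strip a flow box, adjust $h^\pm$ in its middle to obtain the prescribed integrals, and extend by a partition of unity.

Now take polynomials $\tilde F^\pm,\tilde h^\pm$ with rational coefficients that are $\varepsilon$-close to $F^\pm,h^\pm$ in $C^2(\Delta)$ and have the same values and first derivatives at all the centers. They exist by the Weierstrass theorem followed by a small Hermite interpolation, since the prescribed data are rational. Let $P$ be the polynomial field on $\R^3$ given by
\[
\xi'=p\tilde F^+(\xi)+(1-p)\tilde F^-(\xi),\qquad
p'=p(1-p)\bigl(p\tilde h^+(\xi)+(1-p)\tilde h^-(\xi)\bigr).
\]
The compact set $\Delta\times[0,1]$ is forward invariant, and $s=(a_*,1/2)$ is a sink. In the coordinate $v=\log\frac p{1-p}$, the last equation reads $v'=p\tilde h^++(1-p)\tilde h^-$. By Lemma \ref{lem:persist}, for small $\varepsilon$ the basin of $s$ contains $K=\{\xi\in D_*,\ |v|\le1\}$.

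\subsection{One step of the computation}

Put $\rho=p(1-p)\prod_{j=0}^m|\xi-a_j|^2$. Call a $C^1$ curve $\gamma:[0,\infty)\to\Delta\times(0,1)$ \emph{admissible} if $|\gamma'-P(\gamma)|\le\varepsilon\rho(\gamma)$. The code $n$ is represented by the set
\[
S_n=\{\xi\in D_0,\ \ |\log(\xi-a_0)|\le\delta,\ \ |v+2\pi n/m|\le\eta\}.
\]

\begin{lem}\label{lem:step}
Let $\varepsilon$ be small and $n_*$ large. Suppose that an admissible curve starts in $S_n$, where $n\ge n_*$ has residue $j$. Then it reaches $K$ if $j$ is halting. Otherwise it reaches $S_{A_jn}$, after a time greater than $1$.
\end{lem}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ uniformly as $\varepsilon\to0$ and $n_*\to\infty$.

Consider first a passage through a disc $D_k$ with $0\le k\le m$. On this disc write $F^\pm=\mu^\pm(\xi-a_k)$ and $h^\pm=\sigma\in\{1,-1\}$. Let $\zeta=\log(\xi-a_k)$, continued along the curve. The approximation preserves first derivatives at $a_k$, and $\rho=O(p(1-p)|\xi-a_k|^2)$. Hence
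\[
\zeta'=p\mu^++(1-p)\mu^-+O(\varepsilon|\xi-a_k|),\qquad v'=\sigma+O(\varepsilon|\xi-a_k|).
\]
Suppose that the passage begins with $\sigma v$ large and negative. There are constants $V,c>0$ such that $\operatorname{Re}\zeta'\le-c$ while $\sigma v\le-V$, and $\operatorname{Re}\zeta'\ge c$ while $\sigma v\ge V$. The time in between is bounded, and so is $\zeta'$. Thus the curve leaves the disc, it does so with $\sigma v$ large and positive, and $\int|\xi-a_k|\,dt=O(1)$ over the passage. The function
\[
\Phi=\sigma\zeta-\mu^+\log(1+e^{v})+\mu^-\log(1+e^{-v})
\]
has derivative $O(\varepsilon|\xi-a_k|)$, so it changes by $o(1)$.

Now start in $S_n$ with $\zeta=\zeta_0$ and $v=v_0$. Let $\theta_1$ and $v_1$ be the values of $\operatorname{Im}\zeta$ and $v$ on leaving $D_0$. Comparing the values of $\Phi$ gives $\zeta_0+v_0=i\theta_1-(1+i)v_1+o(1)$, that is,
\[
v_1=-v_0-\operatorname{Re}\zeta_0+o(1),\qquad \theta_1=v_1+\operatorname{Im}\zeta_0+o(1).
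\]
So $\alpha=\theta_1-2\pi n/m$ satisfies $|\alpha|\le\eta+2\delta+o(1)$. Since $p=1-o(1)$, the curve now follows the arc in (a), with error $o(1)$ over a bounded time. It enters $D_j$ with
\[
v_2=v_1-\alpha+o(1)=2\pi n/m-\operatorname{Im}\zeta_0+o(1).
\]
The initial error in $v_0$ has disappeared.

In $D_j$, comparing the values of $\Phi$ shows that the angle changes by $o(1)$ and that the curve leaves with $v_3=-A_jv_2+o(1)$. Now $p=o(1)$, so the curve follows the arc in (b). If $j$ is not halting, it arrives in $S_{A_jn}$, because $A_j\delta+o(1)<\eta$. If $j$ is halting, it enters $D_*$ and stays there. In $D_*$ we have $v'=1-2p+O(\varepsilon)$, so the curve reaches $K$.
\end{proof}

Fix such $\varepsilon$ and $n_*$, and let $n_k$ code the initial configuration with input $k$. By Lemma \ref{lem:step}, an admissible curve from $S_{n_k}$ reaches $K$ if $k\in\Halt$. Otherwise it returns to $D_0$ at arbitrarily large times. We can compute from $k$ a rational ball $B_k\subseteq S_{n_k}$. Taking for $f_3$ a positive integer multiple of $P$ that clears denominators proves Theorem B for $d=3$.

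\subsection{Robustness in one more dimension}

The tolerance $\varepsilon\rho$ is not bounded below. We therefore add a variable $w$ that tracks $1/\rho$, and use it to speed up the flow.

The planar component of $P$ vanishes on the lines $\xi=a_j$, and its last component is divisible by $p(1-p)$. Hence $|\nabla\rho\cdot P|\le C\rho$ on $\Delta\times[0,1]$ for some integer $C$. Define
\[
Y=\bigl(P,\ (2C+4)\,w(1-w\rho)\bigr),\qquad f_4=A(1+w^2)Y,
\]
where $A$ is a large integer that clears denominators. The point $(s,1/\rho(s))$ is a sink of $Y$. Its basin contains the compact set $K'=\{(\xi,p)\in K,\ \frac12\le w\rho\le2\}$. By Remark \ref{rem:speed}, for large $A$ we have $K'\subseteq W_g$ for every perturbation $g$ of $f_4$.

The orbits of $g$ are those of $Y+\E$. On the region where $(\xi,p)\in\Delta\times(0,1)$ and $\frac12\le w\rho\le2$, we have
\[
|\E|\le\frac1{A(1+w^2)}\le\frac1{2Aw}\le\frac\rho A .
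\]
For large $A$ this gives
\[
\bigl|(\log w\rho)'-(2C+4)(1-w\rho)\bigr|\le C+1,\qquad |(\log\rho)'|\le C+1 .
\]
So the region is forward invariant, and trajectories of $Y+\E$ in it exist for all positive times. If also $A\ge1/\varepsilon$, their projections to $\R^3$ are admissible. Thus \eqref{eq:balls} holds for $W_g$ and any computable choice of rational balls
\[
B_k\subseteq\{(\xi,p)\in S_{n_k},\ \tfrac12\le w\rho\le2\}.
\]
This completes the proof of Theorem B. \qed

\section{Proof of Theorem C -- robust non-computability in the plane}

\begin{thmC}
There is a computable entire vector field $f$ on $\R^2$ with a sink at the origin such that every perturbation $g$ of $f$ has a sink $s_g$ near the origin, computable from $g$, whose basin $W_g$ is neither inner nor outer computable.
\end{thmC}

\begin{proof}
The system describes a damped particle in a potential well of depth $\omega$. Let $a:\mathbb N\to\Halt$ be a computable bijection, and put
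\[
V(x)=\sum_{k\ge0}4^{-a(k)-1}\bigl(1-e^{-x^2/4^k}\bigr),\qquad H(x,y)=\frac{y^2}2+V(x).
\]
For complex $|x|\le r$, the $k$th term is at most $r^2e^{r^2}4^{-k}$ in modulus. So $V$ is entire and computable. On the real line, $V$ increases to $\omega$ as $|x|\to\infty$. Also $V''(0)>0$, and $c|x|e^{-x^2}\le|V'(x)|\le1$ for some $c>0$. Define
\[
Y=\bigl(y,-V'(x)\bigr)-e^{-x^2}\nabla H,\qquad f=Ae^{2x^2}Y .
\]
The origin is a sink of $Y$, and its basin contains the compact set $K=\{H\le\omega/2\}$. By Remark \ref{rem:speed}, for large $A$ we have $K\subseteq W_g$ for every perturbation $g$. Along trajectories of $Y+\E$,
\[
\bigl|H'+e^{-x^2}|\nabla H|^2\bigr|\le A^{-1}e^{-2x^2}|\nabla H| .
\]
Outside $K$ we have $|\nabla H|\ge c'e^{-x^2}$ for some $c'>0$. So for large $A$, $H'$ is negative there and locally bounded away from $0$. The sets $\{H\le h\}$ with $h<\omega$ are compact, and therefore
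\begin{equation}\label{eq:well}
\{H<\omega\}\subseteq W_g .
\end{equation}

Next let $T=\{x\ge x_0,\ y>0,\ H\ge\omega+1/x\}$, with $x_0$ large. On $T$ we have $y\ge\sqrt{2/x}$, and so $x'\ge x^{-1/2}$. Where $H=\omega+1/x$, we have $|\nabla H|\le3$ and
\[
(H-1/x)'\ge x^{-5/2}-12e^{-x^2}>0 .
\]
Thus $T$ is forward invariant, and its interior lies in the exterior of $W_g$.

If $W_g$ were inner computable, we could list the rational balls that meet its complement. If it were outer computable, we could list the closed rational balls in its exterior. In both cases every listed ball $B$ has $\sup_BH\ge\omega$, by \eqref{eq:well}. Small balls inside $T$ show that the infimum of these computable numbers is $\omega$, which is impossible.
\end{proof}

\begin{rem}\label{rem:line}
For $d=1$ a basin is an interval whose finite endpoints are zeros of $f$. They are computable if $f$ is a polynomial with computable coefficients. For a general $f$, an arbitrarily $C^1$-small change makes $f$ a rational polynomial near each finite endpoint, with a zero there, and creates no zeros elsewhere in the interval. The finite endpoints of the new basin are algebraic. So robust non-computability does not occur on the line.
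\end{rem}

\section{Proof of Theorem D -- basins of planar polynomial systems are computable}

\begin{thmD}
Let $f$ be a polynomial vector field on $\R^2$ with computable coefficients, and let $W$ be the basin of a sink $s$ of $f$. Then $W$ is inner and outer computable.
\end{thmD}

The algorithm may depend on $f$, so we are free to build finitely many computable constants into it. The computable reals form a real closed field, and a closed semialgebraic set defined over this field is r.e.\ and co-r.e. Put $Z=f^{-1}(0)$ and $U=\R^2\setminus Z$. The set $Z$ may contain curves.

\subsection{The ends of an orbit}

The orbits of $f$ define a foliation of the real projective plane with finitely many singular points. By reduction of singularities (\cite{Sei68}; see also \cite[Chapter 3]{DLA06}), after finitely many point blow-ups the linear part at every singular point has a non-zero eigenvalue. One more blow-up removes each singular point with non-real eigenvalues.

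We obtain a compact real algebraic surface $S$ and a map $\pi:S\to\R\mathbb P^2$ that is an isomorphism over $U$. We regard $U$ as a subset of $S$ and put $D=S\setminus U$. In each of finitely many charts, $f$ is on $U$ a non-vanishing multiple of a polynomial field $Y$. The zeros of $Y$ are isolated, and at each of them the eigenvalues are real and not both zero. All these data are defined over the computable reals.

Let $E\subseteq D$ be the finite set consisting of the zeros of the fields $Y$, the singular or isolated points of $D$, and the isolated tangencies of $D$ with the foliation. Its points are computable. Near any other point, $D$ is a smooth curve that is either a leaf or transverse to the leaves.

A half-orbit in $U$ is periodic, or converges in $S$ to a point of $D$, or \emph{spirals}. By the last term we mean that it crosses a transversal arc in $U$ in an infinite, strictly monotone sequence of points $p_1,p_2,\dots$ that converges in $S$. To see this, suppose that the half-orbit does not converge. Its limit set in $S$ is connected, so it contains a point $q\notin E$. The curve $D$ cannot be transverse at $q$, since the orbit would then end on $D$. So the orbit crosses a transversal at $q$ infinitely often, and we may restrict to one side of $D$ if $q\in D$. By the Poincar\'e--Bendixson argument, the crossings are strictly monotone unless the orbit is periodic.

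For a spiral, let $J_k$ be the Jordan curve formed by the arcs of the orbit and of the transversal between $p_k$ and $p_{k+1}$. Let $T_k\subseteq\R^2$ be the closed side of $J_k$ that contains the rest of the half-orbit. The sets $T_k$ decrease, and each is invariant in the time direction under consideration.

\subsection{The boundary of the basin}

\begin{lem}\label{lem:orbits}
The set $\Gamma=\partial W\setminus Z$ is a finite union of orbits. Each of them contains a computable point, and none of them spirals in forward time.
\end{lem}

\begin{proof}
The set $\Gamma$ is invariant. Let $\gamma$ be an orbit in it.

\emph{Spirals.} Suppose that $\gamma$ spirals forwards. Then $W$ meets every $T_k$, so $s\in T_k$ for all $k$. There is also a point of $W$ outside $T_1$. Its orbit must cross every $J_k$, necessarily through the transversal arc. So it accumulates at $\pi(\lim p_k)$, which is not in $W$. This is impossible, because the closure of a forward orbit in $W$ is a compact subset of $W$.

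\emph{Periodic orbits.} If $\gamma$ is periodic, it bounds in the sphere $\R^2\cup\{\infty\}$ an open disc that misses $\overline W$. The discs of different such orbits are disjoint. Each contains a zero of $f$ or the point $\infty$, and hence a whole component of $Z\cup\{\infty\}$. So there are finitely many. The return map on a rational segment transverse to $\gamma$ is computable and analytic. It is not the identity, because $W$ accumulates on $\gamma$. Its fixed point on $\gamma$ is therefore isolated, and hence computable.

\emph{Convergent orbits.} Suppose that $\gamma$ converges forwards to $q\in D$. Then $\pi(q)\ne s$. Choose the sign of $Y$ so that $\gamma$ follows $Y$. Nearby orbits of $f$ follow those of $Y$ until they meet $D$, where they end. If $q\notin E$, then $D$ is transverse at $q$ and all nearby orbits end near $q$, which contradicts $\gamma\subseteq\partial W$. So $q\in E$. If $Y(q)\ne0$, the tail of $\gamma$ is one of the two halves of the leaf through the computable point $q$.

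Let $Y(q)=0$. We use the local classification of hyperbolic and semi-hyperbolic zeros \cite[Theorems 2.15 and 2.19]{DLA06}. If the tail of $\gamma$ lay in an open attracting sector, nearby orbits would stay near $q$, which is again impossible. So the tail is one of finitely many separatrices. It is tangent to an eigendirection with eigenvalue $\le0$, and the other eigenvalue is $\ge0$.

Take computable linear coordinates $(u,v)$ at $q$ along the eigendirections, with the tail tangent to the positive $u$-axis, and let $u_0>0$ be a small rational. An orbit of $Y$ that stays forever in the triangle $|v|\le u\le u_0$ lies on the stable manifold if the first eigenvalue is negative, since it then converges exponentially. If the first eigenvalue is zero, the second is positive and the orbit lies on the center manifold. So exactly one point of the side $u=u_0$ has its forward orbit in the triangle, and this point lies on $\gamma$. Leaving the triangle is semidecidable, so the point is computable.
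\end{proof}

\begin{lem}\label{lem:zeros}
The set $Z'=\partial W\cap Z$ is semialgebraic over the computable reals.
\end{lem}

\begin{proof}
Add to $E$ the finitely many points of $D$ to which an orbit of $\Gamma$ converges in either time direction, and call the result $E'$. Each new point is a transverse intersection of $D$ with a computable orbit of $Y$, so it is computable.

Let $\widehat W$ be the closure of $W\cap U$ in $S$. We claim that membership in $\widehat W$ is locally constant on $D\setminus E'$. Where $D$ is a leaf, this holds because $W$ is a union of leaves in a flow box. Where $D$ is transverse, a small flow box misses $\Gamma$, so each of its two halves lies inside or outside $W$.

Hence $\widehat W\cap D$ is a union of points of $E'$ and components of $D\setminus E'$. Finally, $Z'=\pi(\widehat W\cap D)\cap(\R^2\setminus\{s\})$.
\end{proof}

\begin{proof}[Proof of Theorem D]
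Let $G_0$ be the union of $Z'$ and the orbits of $\Gamma$ that spiral in neither direction. It is closed.

We first show that the complements of $G_0$ and of $\partial W$ have finitely many components. A component whose boundary lies in $Z'$ is a component of the semialgebraic set $\R^2\setminus Z'$. Any other component contains a transversal arc ending on an orbit of $\Gamma$. Components are invariant, so such a component is determined by that orbit and the side of the arc. This leaves finitely many possibilities.

Next, consider a half-orbit of $\Gamma$ that starts at a computable point and converges to a point $q\in S$. If $Y(q)\ne0$, its tail is an arc of a $Y$-orbit between computable points. If $Y(q)=0$, then by the local classification it approaches $q$ at least as fast as $Ct^{-1/k}$ in the time of $Y$, for some integers $C$ and $k$. In both cases its closure is co-r.e. Periodic orbits through computable points are also co-r.e. By Lemmas \ref{lem:orbits} and \ref{lem:zeros}, $G_0$ is co-r.e. Hence every component of $\R^2\setminus G_0$ is r.e. Let $W^*$ be the one that contains $W$.

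The remaining orbits of $\Gamma$ lie in $W^*$, spiral backwards and converge forwards. Let $\gamma$ be one of them, and put $T_\infty=\bigcap_kT_k$. A point of $\partial T_\infty$ is a limit of points of the curves $J_k$, so it belongs to the backward limit set of $\gamma$. This limit set lies in $\partial W$. An orbit contained in a limit set meets each transversal at most once, so it does not spiral. Thus $\partial T_\infty\subseteq G_0$. Since $W^*$ is connected and contains points of $\gamma$ outside $T_\infty$, it misses $T_\infty$. Writing $\gamma_k$ for the closure of the forward orbit of $p_k$, we obtain
\[
W^*\setminus\gamma=W^*\cap\bigcup_{k\ge1}\bigl(\R^2\setminus(T_k\cup\gamma_k)\bigr).
\]
We may take the transversal inside a rational segment of a chart. The crossings are transverse, so the points $p_k$ and the curves $J_k$ are computable uniformly in $k$. The set $\R^2\setminus T_k$ is the component of $\R^2\setminus J_k$ that contains a fixed rational point outside $T_1$, so it is r.e.\ uniformly in $k$. Therefore $W^*\setminus\gamma$ is r.e.

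It follows that $\R^2\setminus\partial W$ is r.e. The exterior of $W$ is the union of its finitely many components other than $W$, so the exterior is r.e.\ too. Thus $W$ is outer computable. Finally, $\R^2\setminus W$ is the union of the exterior, the set $Z'$, and finitely many orbits through computable points. We can list the open rational balls that meet any one of these pieces, so $W$ is inner computable.
\end{proof}

\end{document}
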